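# Optimal separators for intersection graphs of convex shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, McCarty and Norin proved that the intersection graph of a $c$-thin family of $n$ pairwise $\sqsubseteq_s$-comparable convex bodies in $\mathbb R^d$ has a balanced separator of size $O_{c,s,d}(n^{1-1/(2d+4)})$. We improve this to $O_d(c^{1/d}(sn)^{1-1/d})$, which is optimal simultaneously in $c$, $s$ and $n$. We also answer their question of which sets of convex shapes force sublinear separators. For every set of convex shapes, the $c$-thin intersection graphs either contain all complete bipartite graphs as subgraphs or have separators of size $O(n^{1-1/d})$. A kissing number decides which case occurs.

## 1. Introduction

Throughout, $d\ge 2$. A *body* is a compact convex subset of $\mathbb R^d$ with nonempty interior. *Families* of bodies are finite and may contain repetitions. A family is *$c$-thin* if every point lies in at most $c$ members. A *balanced separator* of an $n$-vertex graph is a vertex set whose deletion leaves components with at most $2n/3$ vertices each. Unless a subscript indicates otherwise, the constants in $O(\cdot)$, $\Omega(\cdot)$, $\lesssim$ and $\gtrsim$ depend only on $d$.

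Following [6], for $s\ge1$ write $B\sqsubseteq_s A$ if every $x\in A$ lies in a translate $B'$ of $B$ with
$$\operatorname{vol}(A\cap B')\ge \operatorname{vol}(B)/s .$$
Two bodies are *$\sqsubseteq_s$-comparable* if this relation holds in at least one direction. A family is *$(c,s)$-tame* if it is $c$-thin and its members are pairwise $\sqsubseteq_s$-comparable.

### Previous results

For balls, and more generally for fat bodies, $c$-thin families have balanced separators of the optimal size $O(c^{1/d}n^{1-1/d})$, with a constant depending on the fatness. This is due to Miller, Teng, Thurston and Vavasis [11] and Smith and Wormald [13]; see also [8]. Fox and Tidor [7] recently refined the bound in terms of degrees, again for fat bodies.

Tame families are more general: their graphs cannot always be represented by thin families of uniformly fat bodies in any bounded dimension [6]. The best bounds I know in this setting are the following.

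- Dvořák, McCarty and Norin [6] proved the bound $O_{c,s,d}(n^{1-1/(2d+4)})$ for tame families.
- Dvořák, Gonçalves, Lahiri, Tan and Ueckerdt [5] proved the bound $O_{c,s,d}(n^{1-1/(d+1)})$ for $s$-comparable envelope representations of thickness $c$. This is a variant of tameness that includes touching comparable boxes.
- For $d=2$, Lee's separator theorem for string graphs [10] and the degeneracy bound of [6] give $O_{c,s}(\sqrt n)$.

Dvořák, McCarty and Norin also showed that comparability is not necessary. They asked [6, Section 6] for a necessary and sufficient condition on a set of convex shapes under which its thin intersection graphs have sublinear separators or polynomial coloring numbers.

### New results

**Theorem A.** *The intersection graph of a $(c,s)$-tame family of $n$ bodies in $\mathbb R^d$ has a balanced separator of size*
$$O\big(c^{1/d}(sn)^{1-1/d}\big).$$
*Conversely, for all $c\ge d2^d$ and $s\ge1$, and for infinitely many $n$, there is a $(c,s)$-tame family of $n$ boxes all of whose balanced separators have size $\Omega(c^{1/d}(sn)^{1-1/d})$.*

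For every $d\ge3$, the exponent $1-1/d$ is new even for touching comparable boxes, which form $(2^d,1)$-tame families.

Now let $S$ be any nonempty, possibly infinite, set of bodies. Let $\mathcal G_c(S)$ be the class of intersection graphs of $c$-thin families of translates of members of $S$. A *large neighbor* of $B\in S$ is a translate of a member of $S$ that meets $B$ and has volume at least $\operatorname{vol}B$. Define the kissing number
$$\kappa_c(S)=\sup\{|\mathcal N| : \mathcal N\text{ is a $c$-thin family of large neighbors of some }B\in S\}.$$

The *strong coloring number* $\operatorname{col}_r(G)$ is the least $k$ for which $V(G)$ has a linear order with the following property: from each vertex $v$, at most $k$ vertices $x\preceq v$ can be reached by a path of length at most $r$ whose internal vertices all come after $v$.

**Theorem B.** *For every set $S$ of bodies in $\mathbb R^d$ and every integer $c\ge2$, the following are equivalent.*

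1. *The $n$-vertex graphs in $\mathcal G_c(S)$ have balanced separators of size $o(n)$.*
2. *For some $m$, no graph in $\mathcal G_c(S)$ has $K_{m,m}$ as a subgraph.*
3. *$\kappa_c(S)<\infty$.*
4. *The $n$-vertex graphs in $\mathcal G_c(S)$ have balanced separators of size $O_{S,c}(n^{1-1/d})$.*
5. *The graphs in $\mathcal G_c(S)$ satisfy $\operatorname{col}_r=O_{S,c}(r^d)$ for all $r\ge1$.*

A single value of $c$ decides whether these conditions hold for all $c$.

**Theorem C.** *For every set $S$ of bodies in $\mathbb R^d$, the following are equivalent.*

- *(a) The conditions of Theorem B hold for $c=d$.*
- *(b) They hold for every $c\ge2$.*
- *(c) There is $\lambda$ such that, for each $B\in S$, some set of at most $\lambda$ points meets every large neighbor of $B$.*

*In this case the $n$-vertex graphs in $\mathcal G_c(S)$ have balanced separators of size $O_{d,\lambda}(c^{1/d}n^{1-1/d})$. Without any thinness assumption, the intersection graph of $n$ translates of members of $S$ has a balanced separator that is a union of $O_{d,\lambda}(n^{1-1/d})$ cliques.*

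Condition (c) is an analogue of Chan's definition of a fat collection [4], with the shapes themselves in place of cubes. Clique-based separators for fat objects appear in [2]. Munaro [12] relates them to bounded-clique subclasses in arbitrary hereditary classes, with a loss in the exponent.

### Method

We cut along a random dilate of a smallest body containing many objects, as in [13, 8]. The difference is that the norm is not fixed in advance. We choose it from a nested chain of norms determined by the family. It is adapted to the bodies at the threshold between small and large, rather than to bodies as large as the cut. Section 3 reduces the separator problem in this way to a local counting problem. Section 4 solves that problem sharply for tame families, and Section 6 treats arbitrary sets of shapes.

## 2. Convexity tools

Let $U$ be the Euclidean unit ball. A body $K$ is *symmetric* if $K=-K$. It then defines a norm $\|\cdot\|_K$. For a body $A$ and a nonempty family $\mathcal B$, put
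$$D(A)=A-A,\qquad \operatorname{hull}(\mathcal B)=\operatorname{conv}\bigcup_{B\in\mathcal B}D(B).$$
Both are symmetric bodies, unchanged by translations of the original bodies. Thinness, the relation $\sqsubseteq_s$ and ratios of volumes are affine invariants, so we may change coordinates freely.

We use five standard facts.

**(F1)** By John's theorem, every body has an affine image $B$ with $U\subseteq B\subseteq dU$. Hence $\operatorname{vol}A\le\operatorname{vol}D(A)\lesssim\operatorname{vol}A$, and $A$ contains a translate of $D(A)/(2d)$.

**(F2)** If $K$ is symmetric, a compact set $Z$ can be covered by at most $\operatorname{vol}(Z+K/2)/\operatorname{vol}(K/2)$ translates of $K$. To see this, take a maximal packing of translates of $K/2$ centered in $Z$. In particular, for $r\ge1$, the body $rK$ is covered by $(2r+1)^d$ translates of $K$, and its boundary by $(2r+1)^d-(2r-1)^d=O(r^{d-1})$ translates.

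**(F3)** Let $L\subseteq\mathbb R^k$ be a symmetric body containing $ae_i$, where $a>0$, and let $\pi$ delete the $i$th coordinate. Then
$$\operatorname{vol}_k L\ge (2a/k)\operatorname{vol}_{k-1}\pi L,$$
where $\operatorname{vol}_0=1$. Indeed, the length of the fiber is a concave function on $\pi L$ and is at least $2a$ at the origin.

**(F4)** Let $L,H\subseteq\mathbb R^k$ be symmetric bodies. If $\varepsilon H\subseteq L$ and some $z\in L$ has $\|z\|_H\ge\delta>0$, then
$$\operatorname{vol}_kL\ge \delta\varepsilon^{k-1}\operatorname{vol}_k(H)/k .$$
Indeed, choose coordinates with $z/\|z\|_H=e_k$. Then $\operatorname{vol}_kH\le2\operatorname{vol}_{k-1}\pi H$, and (F3) applies.

**(F5)** Let $M=\operatorname{hull}(\mathcal B)$. Choose $B_1,\dots,B_d\in\mathcal B$, not necessarily distinct, and $e_i\in D(B_i)$ so as to maximize $|\det(e_1,\dots,e_d)|$. In coordinates where $e_1,\dots,e_d$ is the standard basis, Cramer's rule gives $M\subseteq[-1,1]^d$. We call $(B_i,e_i)_{i=1}^d$ a *frame* of $\mathcal B$.

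**Lemma 1.**

- *(a) If $X\subseteq B$ are bodies with $\operatorname{vol}X\ge\operatorname{vol}(B)/\sigma$, then $D(B)$ is covered by $O(\sigma)$ translates of $D(X)$, and $D(B)\subseteq O(\sigma)D(X)$.*
- *(b) If $A,B$ are $\sqsubseteq_s$-comparable and $\operatorname{vol}B\le2\operatorname{vol}A$, then $D(B)$ is covered by $O(s)$ translates of $D(A)$, and $D(B)\subseteq O(s)D(A)$.*
- *(c) If the members of $\mathcal B$ are pairwise $\sqsubseteq_s$-comparable and have volume at most $v$, then $\operatorname{vol}\operatorname{hull}(\mathcal B)\lesssim s^{d-1}v$.*

*Proof.* (a) By (F2) and (F1), some number $N\le3^d\operatorname{vol}D(B)/\operatorname{vol}D(X)\lesssim\sigma$ of translates suffices. For $z\in D(B)$, these translates cover $[-z,z]$. Each covers an interval of $D(X)$-length at most $2$, so $\|z\|_{D(X)}\le N$.

(b) Whichever direction of comparability holds, a translate of $A$ meets $B$ in a body $X$ of volume at least $\operatorname{vol}(B)/(2s)$. Apply (a), noting that $D(X)\subseteq D(A)$.

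(c) Take a frame, numbered so that $B_1$ has the largest volume among the $B_i$. Then
$$\operatorname{hull}(\mathcal B)\subseteq[-1,1]^d\subseteq D(B_1)+\dots+D(B_d).$$
By (b) applied to $B_2,\dots,B_d$, this sum is covered by $O(s^{d-1})$ translates of $dD(B_1)$. ∎

## 3. Separators from a chain of norms

List a family $\mathcal F$ as $A_1,\dots,A_n$ in nondecreasing order of volume, and put
$$K_i=\operatorname{hull}(A_1,\dots,A_i).$$
Thus $K_1\subseteq\dots\subseteq K_n$. A *cluster* is a subfamily of the form
$$\{A_j : j\ge i,\ A_j\cap(x+K_i)\ne\emptyset\},\qquad 1\le i\le n,\quad x\in\mathbb R^d .$$
Let $\rho(\mathcal F)$ be the maximum size of a cluster. Every member lies in a cluster, so $1\le\rho(\mathcal F)\le n$.

**Proposition 2.** *Let $G$ be the intersection graph of any family $\mathcal F$ of $n$ bodies, and let $\rho=\rho(\mathcal F)$. For every real $t\ge1$, the graph $G$ has a balanced separator that is a union of $O(n/t)$ vertices and $O(t^{d-1})$ clusters. In particular, it has one of size $O(\rho^{1/d}n^{1-1/d})$.*

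*Proof.* The last assertion follows by taking $t=(n/\rho)^{1/d}$.

Put $\eta=1/(2\cdot9^d)$. Let $\mathcal W\subseteq\mathcal F$ have $w$ members. We show that deleting at most $w/t$ vertices and $O(t^{d-1})$ clusters of $\mathcal F$ splits $G[\mathcal W]$ into components of size at most $(1-\eta)w$. Applying this $O(1)$ times, each time to the component with more than $2n/3$ vertices if there is one, proves the proposition.

If $\eta w\le1$, we can delete all of $\mathcal W$ using $O(1)$ clusters. So assume $\eta w>1$.

*Choosing the norm.* Mark one point in each member of $\mathcal W$, with all marked points distinct. Call a symmetric body $L$ *heavy* if some translate of $tL$ contains at least $\eta w$ marked points. Extend the chain by a small dilate $K_0\subseteq K_1$ that is not heavy and a large dilate $K_{n+1}\supseteq K_n$ that is heavy.

Let $i$ be least such that $K_i$ is heavy. The bodies $L_k=K_i\cap2^kK_{i-1}$, for $k\ge0$, start at $K_{i-1}$ and eventually equal $K_i$. Let $L=L_k$ be the first heavy one. Since $L_k/2\subseteq L_{k-1}$, we have
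$$K_{i-1}\subseteq L\subseteq K_i,\qquad L\text{ is heavy},\qquad L/2\text{ is not heavy}.$$

*Balance.* Translate the family so that $tL$ contains at least $\eta w$ marked points. By (F2), $2tL$ is covered by $9^d$ translates of $tL/2$, so it contains at most $w/2$ marked points.

For $r\in[t,2t]$, delete the members of $\mathcal W$ that meet the boundary of $rL$. Each remaining component lies entirely inside or entirely outside $rL$. It has at most $w/2$ members in the first case and at most $(1-\eta)w$ in the second.

*Size.* If $j<i$, then $D(A_j)\subseteq L$, so the values of $\|\cdot\|_L$ on $A_j$ form an interval of length at most $1$. For uniformly random $r\in[t,2t]$, such a member is deleted with probability at most $1/t$. Fix $r$ for which at most $w/t$ of these members are deleted.

By (F2), the boundary of $rL$ is covered by $O(t^{d-1})$ translates of $L\subseteq K_i$. Hence the deleted members $A_j$ with $j\ge i$ lie in $O(t^{d-1})$ clusters. (There are no such members if $i=n+1$.) ∎

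Clusters also control coloring numbers, by the path argument of [6].

**Lemma 3.** *In the setting of Proposition 2, $\operatorname{col}_r(G)\le(2r+1)^d\rho$.*

*Proof.* Use the order $A_n\prec\dots\prec A_1$, and fix $x\in A_i$. Suppose that $j\ge i$ and that a path of length at most $r$ joins $A_i$ to $A_j$ through members of index less than $i$. Every member $A$ preceding $A_j$ on this path has $D(A)\subseteq K_i$. Therefore $A_j$ meets $x+rK_i$, which is covered by $(2r+1)^d$ translates of $K_i$. ∎

## 4. Clusters in tame families

The upper bound in Theorem A follows from Proposition 2 and the next result.

**Proposition 4.** *Every $(c,s)$-tame family $\mathcal F$ satisfies $\rho(\mathcal F)\lesssim cs^{d-1}$.*

The obstacle to obtaining the sharp power of $s$ is that $\sqsubseteq_s$ need not agree with the order by volume. We first treat a case in which all comparisons point the right way.

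**Lemma 5.** *Let $\mathcal B$ be a nonempty family, and let $K\subseteq d\cdot\operatorname{hull}(\mathcal B)$ be a symmetric body. Let $\mathcal N$ be a $c$-thin family such that every $A\in\mathcal N$ satisfies*
$$A\cap K\neq\emptyset,\qquad D(A)\not\subseteq K,\qquad B\sqsubseteq_sA\ \text{ for all }B\in\mathcal B .$$
*Then $|\mathcal N|\lesssim cs^{d-1}$.*

*Proof.* Use the coordinates of a frame $(B_i,e_i)$ of $\mathcal B$, so that $K\subseteq[-d,d]^d$. Define
$$\alpha=\max\{a:aU\subseteq K\},\qquad \beta=\max_i\max_{z\in D(B_i)}\operatorname{dist}(z,\mathbb Re_i),\qquad \delta=\max(\alpha,\beta,1/s).$$
Then $\delta\lesssim1$. The body $K$ lies in a slab of width $2\alpha$, so
$$\operatorname{vol}(K+4d\delta U)\lesssim\delta .$$

For $A\in\mathcal N$, choose $x\in A\cap K$ and put $Y=A\cap(x+4d\delta U)$. These bodies $Y$ form a $c$-thin family inside $K+4d\delta U$. It therefore suffices to prove
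$$\operatorname{vol}Y\gtrsim\delta s^{1-d}.\tag{1}$$

*Step 1: $D(Y)\supseteq(\varepsilon'/s)U$ for some $\varepsilon'=\varepsilon'(d)>0$.*

For each $i$, some translate of $B_i$ meets $A$ in a body $X_i\ni x$ of volume at least $\operatorname{vol}(B_i)/s$. By Lemma 1(a), we have $(\varepsilon/s)e_i\in D(X_i)$ for some $\varepsilon=\varepsilon(d)\in(0,1]$.

If $X_i\subseteq Y$, put $f_i=e_i$. Otherwise, convexity gives $y\in X_i$ with $|y-x|=4d\delta$. Then $z=y-x$ belongs to both $D(Y)$ and $D(B_i)$. Since $\beta\le\delta$, the unit vector $z/|z|$ is within $1/(4d)$ of the line $\mathbb Re_i$. One of $\pm z/|z|$ is therefore within $1/(2d)$ of $e_i$; call it $f_i$. Note that $|z|\ge1/s$.

In both cases $(\varepsilon/s)f_i\in D(Y)$ and $|f_i-e_i|\le1/(2d)$. For every unit vector $u$,
$$\max_i|\langle u,f_i\rangle|\ge\frac1{\sqrt d}-\frac1{2d}\ge\frac1{2d}.$$
Comparing support functions proves Step 1 with $\varepsilon'=\varepsilon/(2d)$.

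*Step 2: proof of (1).*

If $\operatorname{diam}Y\ge\delta$, then (1) follows from Step 1, (F4) and (F1). If $\delta=1/s$, it follows from Step 1 and (F1).

Suppose that neither holds. Since $\operatorname{diam}Y<\delta$, convexity gives $Y=A$. Since $D(A)\not\subseteq K$, we have $\alpha<\operatorname{diam}A<\delta$. Thus $\delta=\beta$.

Choose $i$ and $z\in D(B_i)$ attaining $\beta$. Then $D(B_i)$ contains the planar parallelogram $\operatorname{conv}(\pm e_i,\pm z)$, of area $2\beta$. Adding the ball from Step 1 gives
$$\operatorname{vol}(D(B_i)+D(A))\gtrsim\beta s^{2-d}.$$
By Lemma 1(a) applied to $X_i$, this sum is covered by $O(s)$ translates of $2D(A)$. Hence $\operatorname{vol}A\gtrsim\beta s^{1-d}$, which is (1). ∎

*Proof of Proposition 4.* Consider a cluster, defined by an index $k$ and a point that we may take to be the origin. Put
$$\mathcal B=(A_1,\dots,A_k),\qquad K=\operatorname{hull}(\mathcal B),\qquad v=\operatorname{vol}A_k,$$
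working in the coordinates of a frame $(B_i,e_i)$ of $\mathcal B$. Every member of the cluster meets $K$ and has volume at least $v$. By Lemma 1(c),
$$\operatorname{vol}K\lesssim s^{d-1}v.\tag{2}$$

The members $A$ of the cluster with $D(A)\subseteq K$ lie in $2K$, so there are $O(cs^{d-1})$ of them. Partition the others into at most $2^d$ classes according to the set
$$I=\{i: B_i\not\sqsubseteq_sA\}.$$
Fix a nonempty class $\mathcal N$ and its set $I$. It suffices to show that $|\mathcal N|\lesssim cs^{d-1}$. By comparability, $A\sqsubseteq_sB_i$ for all $A\in\mathcal N$ and $i\in I$.

We will replace the bodies $B_i$ with $i\in I$ by members of $\mathcal N$, so that Lemma 5 applies. For $A\in\mathcal N$, define
$$F_i=\{u\in[-1,1]^d:u_i=1\},\qquad C_i(A)=\{u\in F_i:\langle u,z\rangle\le1\text{ for all }z\in D(A)\}.$$
The sets $C_i(A)$ are compact and convex, possibly empty, and lie in an affine space of dimension $d-1$.

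**Claim.** *There is $T=O(cs^{d-1})$ such that, for each $i\in I$, every $u\in F_i$ belongs to $C_i(A)$ for at most $T$ members $A\in\mathcal N$.*

*Proof of the claim.* Fix $i\in I$ and $u\in F_i$. For $j\ge0$, let $\mathcal N_j$ consist of the $A\in\mathcal N$ with
$$u\in C_i(A)\quad\text{and}\quad 2^jv\le\operatorname{vol}A<2^{j+1}v.$$
Put $H=\operatorname{hull}(\mathcal B\cup\mathcal N_j)$. We show that
$$\operatorname{vol}H\lesssim s^{d-1}v,\tag{3}$$
uniformly in $j$. All members of $\mathcal N_j$ lie in $2H$, so (3) gives $|\mathcal N_j|\lesssim2^{-j}cs^{d-1}$. Summing over $j$ then proves the claim.

Let $\pi$ delete the $i$th coordinate. We have $|\langle u,z\rangle|\le d$ on $H$, and $\langle u,e_i\rangle=1$. So chords of $H$ parallel to $e_i$ have length at most $2d$, and it suffices to show that $\operatorname{vol}_{d-1}\pi H\lesssim s^{d-1}v$.

If $\pi H=\pi K$, this follows from (2) and (F3), since $e_i\in K$.

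Otherwise, some extreme point of $\pi H$ lies outside $\pi K$, and hence lies in $\pi D(A)$ for some $A\in\mathcal N_j$. Every member of $\mathcal B\cup\mathcal N_j$ has volume at most $2\operatorname{vol}A$, so Lemma 1(b) gives $H\subseteq O(s)D(A)$. Applying (F4) in dimension $d-1$, with $\delta=1$, yields
$$\operatorname{vol}_{d-1}\pi D(A)\gtrsim s^{2-d}\operatorname{vol}_{d-1}\pi H .$$
Since $A\sqsubseteq_sB_i$, a translate of $A$ meets $B_i$ in volume at least $\operatorname{vol}(A)/s\ge2^j\operatorname{vol}(B_i)/s$. By Lemma 1(a), $D(A)$ contains $ae_i$ for some $a\gtrsim2^j/s$. Now (F3) gives
$$2^jv\gtrsim\operatorname{vol}D(A)\gtrsim\frac{2^j}{s}\,s^{2-d}\operatorname{vol}_{d-1}\pi H .$$
This proves (3) and the claim. ∎

Let $N=|\mathcal N|$. We may assume that $N\ge2^{d+1}d^2T$, since otherwise we are done. Choose $A,P_1,\dots,P_d$ independently and uniformly from $\mathcal N$. The relation $\sqsubseteq_s$ is reflexive and any two members are comparable, so $\Pr[P_1\sqsubseteq_sA]\ge1/2$. Conditioning on $A$ and using Jensen's inequality gives
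$$\Pr[P_l\sqsubseteq_sA\text{ for all }l]\ge2^{-d}.\tag{4}$$

Next, for each $i\in I$,
$$\Pr\big[C_i(P_1)\cap\dots\cap C_i(P_d)\ne\emptyset\big]\le dT/N.\tag{5}$$
This is the standard argument for the fractional Helly theorem of Katchalski and Liu [9]. Suppose that the intersection is nonempty, and let $y$ be its lexicographically least point. Apply Helly's theorem in dimension $d-1$ to these $d$ sets and the convex set of points lexicographically smaller than $y$. It shows that $y$ is also the least point of the intersection of some $d-1$ of the sets. There are $d$ choices for the omitted index. Given the other $d-1$ samples, the claim shows that the omitted set contains their least common point with probability at most $T/N$. This proves (5).

By (4) and (5), with probability at least $2^{-d}-d^2T/N\ge2^{-d-1}$, the event in (4) holds and none of the events in (5) does. We can therefore fix $P_1,\dots,P_d$ such that $\bigcap_lC_i(P_l)=\emptyset$ for every $i\in I$, and such that
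$$\mathcal N'=\{A\in\mathcal N:P_l\sqsubseteq_sA\text{ for all }l\}$$
has at least $2^{-d-1}N$ members.

Put $\mathcal B'=\{P_1,\dots,P_d\}\cup\{B_i:i\notin I\}$ and $M=\operatorname{hull}(\mathcal B')$. For every $i$ and every $u\in F_i$, we have $\max_{z\in M}\langle u,z\rangle\ge1$. If $i\notin I$, this holds because $e_i\in M$. If $i\in I$, it holds because $u\notin C_i(P_l)$ for some $l$.

By symmetry and homogeneity, the support function of $M$ is at least $\|u\|_\infty$ for all $u$. Thus $M\supseteq\operatorname{conv}(\pm e_1,\dots,\pm e_d)$, and $K\subseteq[-1,1]^d\subseteq dM$. Lemma 5 now applies to $\mathcal B'$, $K$ and $\mathcal N'$, giving
$$N\le2^{d+1}|\mathcal N'|\lesssim cs^{d-1}.\qquad∎$$

## 5. The lower bound in Theorem A

Let $\ell=\lfloor s\rfloor$ and $q=\lfloor c/(d2^d)\rfloor$, and let $L$ be any positive multiple of $\ell$. For each direction $i\in\{1,\dots,d\}$, take the grid tiling of $[0,L]^d$ by boxes of length $\ell$ in direction $i$ and length $1$ in the other directions. Our family consists of $q$ copies of each box of these $d$ tilings. It has $n=qdL^d/\ell$ members.

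Each tiling is $2^d$-thin, so the family is $c$-thin. Every point of a box lies in a unit cube inside that box, and every box has a translate containing this cube. Since all boxes have volume $\ell\le s$, the family is $(c,s)$-tame.

Let $G$ be the intersection graph and $X$ a balanced separator. The $i$th tiling splits into $L^{d-1}$ *rows* in direction $i$. Call a row *dead* if $X$ contains all $q$ copies of one of its boxes, and *live* otherwise. There are at most $|X|/q$ dead rows. The surviving vertices of a live row lie in one component of $G-X$. Two live rows passing through a common unit cell lie in the same component.

Choose vertices $x,y$ independently and uniformly. Independently choose a uniform unit cell $a$ in the box of $x$ and a uniform unit cell $b$ in the box of $y$. Then $a$ and $b$ are independent uniform cells of $[0,L]^d$. Go from $a$ to $b$ by changing the coordinates in order. This route uses $d$ rows, the $i$th of which is uniform among the rows in direction $i$.

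Put $\theta=|X|/(qL^{d-1})$. Each of these $d$ rows is dead with probability at most $\theta$, and the same holds for the rows of $x$ and $y$. Each of $x,y$ lies in $X$ with probability $|X|/n\le\theta$. Hence $x$ and $y$ lie in the same component of $G-X$ with probability at least $1-(d+4)\theta$.

Since $X$ is balanced, this probability is at most $2/3$. Therefore
$$|X|\ge\frac{qL^{d-1}}{3(d+4)}=\frac{q^{1/d}(\ell n/d)^{1-1/d}}{3(d+4)}\gtrsim c^{1/d}(sn)^{1-1/d}.$$
This completes the proof of Theorem A. ∎

## 6. Arbitrary sets of shapes

**Lemma 6.** *Suppose that $\kappa=\kappa_1(S)<\infty$. For every family $A_1,\dots,A_n$ of translates of members of $S$, ordered as in Section 3, the body $K_i$ is covered by $O(\kappa^d)$ translates of $A_i$.*

*Proof.* Let $A,B\in S$ with $\operatorname{vol}B\le\operatorname{vol}A$. We claim that $D(B)\subseteq\kappa D(A)$. Otherwise $B$ contains a segment $[b,b+z]$ with $z/\kappa\notin D(A)$. Fix $a\in A$. The $\kappa+1$ translates
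$$A-a+b+jz/\kappa,\qquad j=0,\dots,\kappa,$$
are then pairwise disjoint large neighbors of $B$, a contradiction.

Hence $K_i\subseteq\kappa D(A_i)$. By (F2), $K_i$ is covered by $(4d\kappa+1)^d$ translates of $D(A_i)/(2d)$. By (F1), each of them lies in a translate of $A_i$. ∎

The next lemma produces complete bipartite graphs. As in the treatment of incomparable shapes in [6], one side consists of translates of a single body placed along a segment. We find the other side by the pigeonhole principle.

**Lemma 7.** *For every $m$ there is $p=p(d,m)$ such that $\kappa_1(S)\ge p$ implies $K_{m,m}\in\mathcal G_2(S)$.*

*Proof.* Let $\mathcal N$ be a family of $p$ pairwise disjoint large neighbors of some $B\in S$. By (F1), we may assume that $U\subseteq B\subseteq dU$. Put $R=3dm$, and choose $a_A\in A\cap B$ for each $A\in\mathcal N$.

A member $A$ contained in $a_A+RU$ lies in $(R+d)U$ and has volume at least $\operatorname{vol}U$. There are at most $(R+d)^d$ such members. Every other member contains a segment $[a_A,b_A]$ of length exactly $R$.

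Partition $(R+d)U$ into $q=q(d,m)$ sets of diameter at most $1$. If $p\ge(R+d)^d+mq^2$, there are $m$ members whose points $a_A$ lie in one part and whose points $b_A$ lie in one part. Let $[a,b]$ be the segment of one of them, and put
$$z_j=a+\tfrac jm(b-a),\qquad j=1,\dots,m.$$

Each of the $m$ chosen members contains the point $a_A+\frac jm(b_A-a_A)$, which is within distance $1$ of $z_j$. So each of them meets every translate $z_j+B$. These $m$ translates are pairwise disjoint, because the points $z_j$ are at least $3d$ apart. Together with the chosen members, they form a $2$-thin representation of $K_{m,m}$. ∎

*Proof of Theorem B.*

**1 ⇒ 2.** The class $\mathcal G_c(S)$ is closed under taking induced subgraphs. A graph on $2m$ vertices containing $K_{m,m}$ has no balanced separator of size less than $2m/3$. So condition 1 excludes $K_{m,m}$ for large $m$.

**2 ⇒ 3.** Since $c\ge2$, Lemma 7 gives $\kappa_1(S)<p(d,m)$. Consider a $c$-thin family of large neighbors of some $B\in S$. Its intersection graph has no independent set of size $p(d,m)$. It belongs to $\mathcal G_c(S)$, so it has no clique of size $2m$. Ramsey's theorem bounds its order in terms of $d$ and $m$.

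**3 ⇒ 4 and 5.** Let $\mathcal F$ be a $c$-thin family of translates of members of $S$, ordered as in Section 3. Each translate of $A_i$ meets at most $\kappa_c(S)$ members $A_j$ with $j\ge i$. Since $\kappa_1(S)\le\kappa_c(S)$, Lemma 6 gives $\rho(\mathcal F)\lesssim\kappa_c(S)^{d+1}$. Apply Proposition 2 and Lemma 3.

Finally, **4 ⇒ 1** is immediate, and **5 ⇒ 2** holds because a graph containing $K_{m,m}$ has $\operatorname{col}_1>m$. ∎

For Theorem C we use the $(p,q)$-theorem of Alon and Kleitman [1], in the following form. *For every $p\ge d+1$ there is $\lambda=\lambda(p,d)$ with this property: if a collection of nonempty compact convex sets in $\mathbb R^d$ has, among any $p$ members, some $d+1$ with a common point, then some set of at most $\lambda$ points meets all its members.* The collection may be infinite; that case follows from the finite one by compactness of $(\mathbb R^d\cup\{\infty\})^\lambda$.

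*Proof of Theorem C.* Clearly (b) implies (a).

Assume (a), and put $p=\kappa_d(S)+1$. Taking $d$ copies of one body shows that $p\ge d+1$. No family of $p$ large neighbors of a body $B\in S$ is $d$-thin, so some $d+1$ of them have a common point. The $(p,q)$-theorem gives (c), with $\lambda$ independent of $B$.

Assume (c). Then $\kappa_c(S)\le\lambda c$ for every $c$, which gives (b).

For the quantitative statements, note that $\kappa_1(S)\le\lambda$. By Lemma 6 and (c), every cluster in a family of translates of members of $S$ can be pierced by $O(\lambda^{d+1})$ points. If the family is $c$-thin, it follows that $\rho\lesssim\lambda^{d+1}c$, and Proposition 2 gives the stated separator size. In general, each cluster is a union of $O(\lambda^{d+1})$ cliques. Proposition 2 with $t=n^{1/d}$ then gives a balanced separator that is a union of $O_{d,\lambda}(n^{1-1/d})$ cliques, counting single vertices as cliques. ∎
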